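\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\def\DD{\mathcal{D}}\def\KK{\mathcal{K}}\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}\def\PP{\mathcal{P}}\def\WW{\mathcal{W}}
\def\MM{\mathcal{M}}\def\RR{\mathcal{R}}\def\R{\mathbb{R}}
\def\Tr{\operatorname{Tr}}\def\re{\operatorname{Re}}

\begin{document}
\title[Heat trace asymptotics and finite smoothness]
{Heat trace asymptotics with singular weights\\ and boundaries of finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the Dirichlet heat trace of an operator of Laplace type with a weight $Gr^{-\alpha}$, where $r$ is the distance to the boundary and $\re\alpha<3$. For a $C^1$ boundary in dimension $m$, we show that $1+N/2$ derivatives in $L^2$ yield the expansion through the $N$th boundary term, provided that $\alpha=0$ or $N\ge(m-3)/2$. Both the number of derivatives and the restriction on the dimension are sharp. We also find the order of the error for H\"older boundaries in every dimension.
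\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Van den Berg, Gilkey, Kirsten, and Seeley \cite{BGKS} proved that the Dirichlet heat trace has a complete asymptotic expansion even when it carries a weight which is singular at the boundary. Their parametrix construction requires a $C^\infty$ boundary. We ask how much smoothness is needed to reach a given order. The local formula for the $N$th boundary coefficient may contain $N+1$ derivatives of the function whose graph is the boundary. It turns out that about half as many suffice, and that they need only be square integrable. In high dimensions the weight produces a further obstruction at low orders, which we locate exactly.

\subsection{The weighted heat trace}
Let $\tilde M$ be a closed smooth Riemannian manifold of dimension $m\ge2$. Let $\DD$ be an operator of Laplace type on a vector bundle over $\tilde M$; its coefficients are smooth, but it need not be self-adjoint. An open set $M\subset\tilde M$ has \emph{boundary of class $X$} if near each boundary point there are smooth coordinates $(y,x_m)$ in which $M=\{x_m>\phi(y)\}$ with $\phi\in X$. We shall use the H\"older spaces $C^s$ and the $L^2$ Sobolev spaces $H^s$.

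Let $p_\DD$ be the heat kernel of the Dirichlet realization of $\DD$ on $M$, whose domain is $\{f\in H^1_0:\DD f\in L^2\}$. Let $r$ be the distance to $\partial M$. Fix $\alpha\in\mathbb C$ with $\re\alpha<3$. Let $F$ be a locally bounded measurable function on $M$ which equals $Gr^{-\alpha}$ near $\partial M$, where $G\in C^\infty(\tilde M)$. Put
$$Z(t):=\int_MF(x)\Tr\{p_\DD(x,x;t)\}\,dx\,.$$
For $s>1$, we shall approximate $Z$ by sums
\begin{equation}\label{sigma}
\Sigma_s(t)=t^{-m/2}\sum_{0\le2n\le2s-1-\re\alpha}t^n(\mathfrak a_n+\tilde{\mathfrak a}_n\ln t)
+t^{-(m-1)/2}\sum_{0\le\ell\le2s-2}t^{(\ell-\alpha)/2}\,\mathfrak b_\ell\,,
\end{equation}
in which $\tilde{\mathfrak a}_n=0$ unless $\alpha=1,2$. A boundary term of index $2s-2$ has size
$$E_s(t):=t^{s-1-(m-1+\re\alpha)/2}\,.$$

\subsection{Heat trace asymptotics for smooth boundaries}
In this notation, \cite[Theorem 1.6]{BGKS} gives:

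\begin{theorem}\label{smooth}
Let $\partial M$ be of class $C^\infty$. There are constants $\mathfrak a_n$, $\tilde{\mathfrak a}_n$, $\mathfrak b_\ell$ such that $Z=\Sigma_s+o(E_s)$ as $t\downarrow0$ for every $s$. Here $\mathfrak a_n$ is a regularized integral of $Fa_n$, where the $a_n(x,\DD)$ are the interior heat invariants, while $\tilde{\mathfrak a}_n$ and $\mathfrak b_\ell$ are integrals of local invariants over $\partial M$.
\end{theorem}

Formulas for $\mathfrak b_0,\mathfrak b_1,\mathfrak b_2$ appear in \cite[Theorem 1.7]{BGKS}. Mixed boundary conditions are treated in \cite{BGK}.

\subsection{Earlier work on less regular boundaries}
For the Euclidean Laplacian with $F=1$, the first boundary term was obtained for $C^1$ domains by Brossard and Carmona \cite{BC} and for Lipschitz domains by Brown \cite{Br}. Frank and Larson \cite{FL} showed that Brown's error term admits no rate. Error bounds for $C^{1,1}$ domains are given in \cite{B87}, and for eigenvalue sums on $C^{1,\gamma}$ domains in \cite{FG}.

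With singular weights, two boundary terms are obtained for planar $C^2$ domains and $0<\alpha<1$ in \cite[Theorem 1.5]{BGKS}. The closest recent work is that of Kersten \cite{Ke}. He obtains the leading boundary term for Euclidean Lipschitz domains when $\alpha<\min\{3,2+2/c_w\}$, where $c_w$ is the weak Hardy constant.

That heat invariants measure Sobolev norms is familiar from isospectral compactness \cite{OPS}. For Schr\"odinger potentials, Smith and Zworski \cite{SZ} related Sobolev regularity to the length of the heat trace expansion. We know of no earlier sharp result to all orders for the boundary, even when $F=1$.

\subsection{Heat trace asymptotics for boundaries of finite smoothness}
Our main result is the following.

\begin{theorem}\label{main}
Let $\re\alpha<3$ and $s>1$, with $\re\alpha\ne2s-1$.
\begin{enumerate}
\item Let $\partial M$ be of class $C^1\cap H^s$. Suppose that $\alpha=0$ or that $s\ge(m+1)/4$. Then there is a sum \eqref{sigma} such that
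$$Z(t)=\Sigma_s(t)+o(E_s(t))\quad\text{as}\quad t\downarrow0\,.$$
\item The same conclusion holds in every dimension if $s$ is an integer and $\partial M$ is of class $C^s$.
\item If $2s\notin\mathbb Z$ and $\partial M$ is of class $C^s$, then $Z=\Sigma_s+O(E_s)$ in every dimension.
\item If $F=Gr^{-\alpha}$ is supported in a small boundary chart, then the coefficients may be taken, after collecting like terms, to be the limits of those of Theorem \ref{smooth} for mollifications of $\phi$.
\end{enumerate}
If $\re\alpha=2s-1$, then Assertions (1)--(3) hold with $E_s(t)|\ln t|$ in place of $E_s(t)$.
\end{theorem}

Letting $s\to\infty$ recovers the complete expansion of Theorem \ref{smooth}. The condition $s\ge(m+1)/4$ is void if $m\le3$, and the $C^1$ hypothesis is automatic if $s>(m+1)/2$. By Assertions (2) and (4), all three formulas of \cite[Theorem 1.7]{BGKS} remain valid for $C^2$ boundaries. We do not treat boundaries which are Lipschitz but not $C^1$.

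\subsection{Optimality}
We regard a bounded domain in $\R^m$ as a subset of a flat torus.

\begin{theorem}\label{sharp}
Let $m\ge2$, $s>1$, and $\re\alpha<3$. Let $\DD$ be the scalar Laplacian and let $F=r^{-\alpha}$.
\begin{enumerate}
\item Let $\eta(t)>0$ tend to $0$ as $t\downarrow0$. There is a bounded domain in $\R^m$ with boundary of class $C^s\cap H^s$ such that no sum \eqref{sigma} satisfies $Z-\Sigma_s=O(\eta E_s)$.
\item Let $\alpha\ne0$ and $s<(m+1)/4$. There is a bounded domain in $\R^m$ with boundary of class $C^1\cap H^s$ such that no sum \eqref{sigma} satisfies $Z-\Sigma_s=O(E_s)$.
\end{enumerate}
\end{theorem}

Thus the errors in Theorem \ref{main} (1)--(3) cannot be improved by any rate, and $H^s$ cannot be replaced by $C^{s'}$ for any $s'<s$. The proviso in Theorem \ref{main} (1) is necessary as well as sufficient.

The paper is arranged as follows. Section \ref{kernel} studies the heat kernel as a function of the coefficients of the operator. Section \ref{distance} studies $r$ as a function of the boundary; the number $(m+1)/4$ arises there. In Section \ref{proof} we prove Theorem \ref{main} by adding the dyadic frequencies of $\phi$ one at a time, a device we borrow from Y.\ Meyer \cite{Me}. The first variation in the direction of a high frequency nearly integrates to zero along the boundary, and this is why $s-1$ is doubled. Section \ref{examples} contains the special case calculations which prove Theorem \ref{sharp}.

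Throughout, $d:=m-1$, $\sigma:=s-1$, $h:=\sqrt t$, and $Jf:=(f,\nabla f)$. The transpose of $J$ is $J^*$. We fix $\theta\in(0,1)$ and $q>1$ with
\begin{equation}\label{params}
2\theta>\re\alpha-1\quad\text{and}\quad 2d(1-1/q)\le\sigma\,.
\end{equation}

\section{The heat kernel as a function of the coefficients}\label{kernel}
The tools of this section are N.\ G.\ Meyers' $L^p$ perturbation argument and the exponential weights of Combes--Thomas and Davies; see \cite{AT} for their use with complex coefficients.

\subsection{The half space}
Let $\Delta_0\ge0$ be the Laplacian of a constant metric $g_0$ on $\R^m$, acting on vector valued functions of $z=(z',z_m)$. For a bounded measurable complex matrix function $A$, set $L_A:=\Delta_0+J^*AJ$. Let $z_R:=(0,R)$, where $R>0$. Let $K^0(A;R)$ be the fiber trace at $(z_R,z_R)$ of the kernel of $e^{-L_A}$ on $\R^m$, relative to Lebesgue measure. Let $K^+(A;R)$ be the same quantity for the Dirichlet problem on $\{z_m>0\}$. Set
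$$\KK(A;R):=K^+(A;R)-1_{\{R>1\}}K^0(A;R)\,.$$

\begin{lemma}\label{holo}
There exist $\delta_0,\kappa>0$ and $0<\gamma_0<m$ with the following property. Put
$$\omega(R):=\min\{R,1\}^{2\theta}e^{-\kappa R},\qquad d\mu_R:=|z-z_R|^{-\gamma_0}e^{-\kappa|z-z_R|}dz\,.$$
Then $\KK(\cdot\,;R)$ is holomorphic on $\{\|A\|_\infty<\delta_0\}$, and for $j\ge0$ its differentials satisfy
$$|d^j\KK(A;R)[V_1,\dots,V_j]|\le C_j\,\omega(R)\prod_{i=1}^j\|V_i\|_{L^{jq}(\mu_R)}\,.$$
\end{lemma}

\begin{proof}
After a linear change of variables, which affects only the constants, $g_0$ is Euclidean. Choose $P>2$ so large that $\theta<1-m/P$ and $q_0:=P/(P-2)<q$. Let $P'$ be the dual exponent. Set $\gamma:=m-1+\theta-m/P$ and $\gamma_0:=\gamma q_0$, so that $\gamma_0<m$. Write $\varrho:=|z-z_R|$ and $\bar R:=\min\{R,1\}$. Let $\Gamma$ be the contour $\{1+\tau e^{\pm2\pi i/3}:\tau\ge0\}$. With $\RR:=(\lambda+L_A)^{-1}$ we have
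$$e^{-L_A}=\frac{(2m)!}{2\pi i}\int_\Gamma e^\lambda\RR^{2m+1}d\lambda\,.$$
It therefore suffices to estimate the kernel of $\RR^{2m+1}$ uniformly on $\Gamma$.

On $\R^m$, the operator $T:=J(\lambda+\Delta_0)^{-1}J^*$ has a symbol whose derivatives of order $k$ are $O(|\xi|^{-k})$, uniformly on $\Gamma$. Such multipliers are bounded on $L^p$ with any Muckenhoupt $A_p$ weight \cite{KW}. As $0<\gamma P<m(P-1)$, the weight $\varrho^{\gamma P}$ is in $A_P$. So is the even extension of its restriction to the half space, uniformly in $R$. By reflection, $T$ is thus bounded in both settings on $L^p$ for $P'\le p\le P$ and on $L^P(\varrho^{\gamma P}dz)$. For small $A$ the same holds for
$$J\RR J^*=T(1+AT)^{-1},$$
which is holomorphic in $A$. Conjugation by $e^{\kappa\min\{\varrho,n\}}$ changes $A$ by $O(\kappa)$. Letting $n\to\infty$, we see that the bounds persist with a factor $e^{\kappa\varrho}$ in the norms if $\kappa$ is small.

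Sobolev's integral formula expresses $f(z_R)$ through $\nabla f$ and an average of $f$ over a ball of radius $\bar R$ at distance $O(\bar R)$ from $z_R$. In the Dirichlet case with $R\le1$, we extend $f$ by zero and put the ball in $\{z_m<0\}$, where the average vanishes. Hence, in all the cases which enter into $\KK$, a unit point source at $z_R$ has the form $J^*\Theta$, where $|\Theta|\le C\varrho^{1-m}$ and $\Theta=0$ for $\varrho>C\bar R$. It follows that
$$\|\varrho^\gamma\Theta\|_P+\|\Theta\|_{P'}\le C\bar R^\theta\,.$$
Let $u_a:=\RR^aJ^*\Theta$ for $1\le a\le2m+1$. Then
\begin{equation}\label{ua}
\|e^{\kappa\varrho}\varrho^\gamma Ju_a\|_P\le C\bar R^\theta\ \text{ for all }a,\qquad
\|e^{\kappa\varrho}Ju_a\|_P\le C\bar R^\theta\ \text{ for }a>m\,.
\end{equation}
For the second bound we start in $L^{P'}$ and use the Sobolev embedding $m$ times.

Pairing $Ju_{2m+1}$ with $\Theta$ shows that $\KK$ is holomorphic and that $|\KK|\le C\bar R^{2\theta}$. The differential of this pairing in the direction $V$ is
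\begin{equation}\label{pair}
-\sum_{a+b=2m+2}\int\langle VJu_a,Ju_b'\rangle\,dz\,,
\end{equation}
where $u_b'$ is defined by the transposed operator. One of $a,b$ exceeds $m$. Thus \eqref{ua} and H\"older's inequality give
\begin{equation}\label{first}
|d\KK[V]|\le C\bar R^{2\theta}\|V\|_{L^{q_0}(\mu_R)}\,.
\end{equation}

Let $\chi(z_m)$ be smooth, with $\chi=0$ for $z_m<1/2$ and $\chi=1$ for $z_m>1$. The resolvents on $\R^m$ and on the half space satisfy $\chi\RR_0-\RR_+\chi=\RR_+[L_A,\chi]\RR_0$. Here $[L_A,\chi]=J^*VJ$ with $V$ bounded and supported in $\{0\le z_m\le1\}$. For $R>1$ the two kernels of $\RR^{2m+1}$ therefore differ by a sum of the form \eqref{pair}, and so $|\KK|\le Ce^{-cR}$. Cauchy's estimate gives $|d\KK[V]|\le Ce^{-cR}\|V\|_\infty$ on a smaller ball. We interpolate this with \eqref{first} and decrease $\kappa$ to obtain the Lemma for $j\le1$.

Apply Cauchy's estimate to $d\KK[V_i]$. On a ball of half the radius we obtain, for each $i$,
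$$|d^j\KK[V_1,\dots,V_j]|\le C_j\,\omega(R)\|V_i\|_{L^q(\mu_R)}\prod_{l\ne i}\|V_l\|_\infty\,.$$
Multilinear interpolation between these $j$ bounds finishes the proof.
\end{proof}

\subsection{Local models}
A \emph{model} consists of a smooth metric $g$ and an operator of Laplace type on $\R^m$, equal to $g_0$ and $\Delta_0$ off a compact set, and of a domain $\{x_m>\phi(y)\}$. We require $|g-g_0|\le\delta$ and $\|\phi\|_{C^1}\le\delta$, where $\delta$ is small in terms of $g_0,\theta,q$. The function $\phi$ is compactly supported or Schwartz.

Near any boundary point, $(M,\DD)$ agrees with a model with $\phi$ in the given class. To see this, center the chart at the point, trivialize the bundle, and use a linear shear to arrange $\nabla\phi(0)=0$. Take $g_0=g(0)$ and cut off all the data in a small ball.

The substitution $x=(y+hz',\phi(y+hz')+hz_m)$ has Jacobian $h^m$. It transforms $t\DD$ into $L_A$, where $A$ is given by
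\begin{equation}\label{Ayh}
A_{y,h}[\phi](z)=\mathcal A\bigl(h,\ y+hz',\ \phi(y+hz')+hz_m,\ \nabla\phi(y+hz')\bigr)\,.
\end{equation}
On the relevant range, $\mathcal A$ is smooth with bounded derivatives, and $|\mathcal A|<\delta_0$ if $h$ is small. At $x=(y,\phi(y)+hR)$, the density of $\Tr\{p_\DD(x,x;t)\}dx$ relative to Lebesgue measure is $h^{-m}K^+(A_{y,h}[\phi];R)$.

\begin{lemma}\label{local}
Suppose that $(M,\DD)$ agrees with a model $(M',\DD')$ in an open set $U$. Let $U_0\Subset U$. For every $k$ we have $|(p_\DD-p_{\DD'})(x,x;t)|\le C_kr^{2\theta}t^k$ on $U_0\cap M$ for small $t$. Similarly, on compact subsets of $M$, the heat kernels of $M$ and $\tilde M$ differ by $O(t^\infty)$.
\end{lemma}

\begin{proof}
Take $U_0\Subset U_1\Subset U$ and $\chi\in C_c^\infty(U)$ with $\chi=1$ near $\bar U_1$. Then
$$\chi(\lambda+\DD)^{-1}-(\lambda+\DD')^{-1}\chi=(\lambda+\DD')^{-1}[\DD,\chi](\lambda+\DD)^{-1}\,.$$
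Conjugation by $\exp\{c|\lambda|^{1/2}\operatorname{dist}(\cdot,U_1)\}$ shows that the right side has norm $O(e^{-c'|\lambda|^{1/2}})$ on $L^2(U_1\cap M)$ for $\lambda\in t^{-1}\Gamma$. Hence $1_{U_1}(e^{-t\DD}-e^{-t\DD'})1_{U_1}$ and all its $t$ derivatives have norm $O(t^\infty)$.

Suppose that all the $\DD^jf$ are locally in $H^1$ and vanish on $U\cap\partial M$. For any $\chi\in C_c^\infty(U_1)$ and a fixed large $\lambda$,
$$\chi f=(\lambda+\DD')^{-1}\{\chi(\lambda+\DD)f+[\DD,\chi]f\}\,.$$
The $L^p$ bounds in the preceding proof control $\|J(\chi f)\|_p$ by the $L^p$ norms of $f$ and $\DD f$ on the support of $\chi$, for $2\le p\le P$. We iterate, using the Sobolev and Morrey inequalities, to get
$$|f(x)|\le Cr^\theta\sum_{j\le m+1}\|\DD^jf\|_{L^2(U_1\cap M)}\quad\text{on}\quad U_0\cap M\,.$$
The difference of the kernels solves the heat equation in its first variable and the transposed equation in its second. Applying this bound in each variable proves the first assertion. The interior case is the same, with interior regularity.
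\end{proof}

\section{The distance to the boundary}\label{distance}
In this section and the next we fix a model. We assume that $\phi$ satisfies the hypothesis of Assertion (1), (2), or (3) of Theorem \ref{main}, and speak of Cases (1), (2), and (3). Let $Y\subset\R^d$ be a fixed ball.

\subsection{Dyadic decomposition}
Define $\phi_n$ by $\hat\phi_n(\xi)=\chi(2^{-n}\xi)\hat\phi(\xi)$. Here $0\le\chi\le1$ is smooth and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. With $\varepsilon:=\min\{1,\sigma/2\}$, set
$$v_j:=\phi_j-\phi_{j-1},\qquad c_j:=2^{js}\|v_j\|_2,\qquad e_n:=2^{-\varepsilon n}+\sum_{j\ge1}2^{-\varepsilon|j-n|}c_j\,.$$
The sequences $c_j$ and $e_n$ lie in $\ell^2$ in Cases (1) and (2), and are bounded in Case (3). Moreover $\|\phi_n\|_{C^1}\le C\delta$, $\|v_j\|_\infty\le C\delta2^{-j}$, and $\phi_n\to\phi$ in $C^1$.

Let $f^{*j}(y):=\sup_z(1+2^j|z|)^{-d}|f(y+z)|$ be Peetre's maximal function. If $\hat f$ is supported in $\{|\xi|\le2^{j+2}\}$, then by \cite[Chapter 1]{Tr},
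\begin{equation}\label{peetre}
\|f^{*j}\|_p\le C\|f\|_p\quad(2\le p\le\infty),\qquad(\nabla f)^{*j}\le C2^jf^{*j}\,.
\end{equation}
Fix a large integer $n_0$. We work under the conditions
\begin{equation}\label{regime}
n\ge n_0,\quad\varphi=\phi_n+\vartheta v_{n+1},\quad0\le\vartheta\le1,\quad0<h(1+R)\le2^{-n},\quad\rho=hR\,.
\end{equation}
Constants will not depend on $n,\vartheta,h,R$. Let
$$\Pi_k:=\sum\prod_i(\nabla^{k_i}J\varphi)^{*n},$$
where the sum is over all tuples with $k_i\ge1$ and $\sum k_i\le k$, including the empty one. Call a function $a(y,h)$ \emph{tame} if $|a|\le C$ and $|\partial_{y,h}^ka|\le C_k(1+R)^{C_k}\Pi_k(y)$ for all $k$. Since $\Pi_k\Pi_l\le C\Pi_{k+l}$, products and smooth functions of tame functions are tame.

\begin{lemma}\label{LP}
\ \begin{enumerate}
\item If $k\ge s$, then $\|\Pi_k\|_{L^2(Y)}\le C_k2^{n(k-\sigma)}e_n$.
\item For any $v$, any $h>0$, and any $\Lambda\ge\max\{1,2^jh\}$,
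$$\int\|v(y+hz')\|^2_{L^{2q}(\mu_R)}dy\le C\Lambda^\sigma\|v^{*j}\|_2^2\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l=\sum k_i\ge1$. As $J\varphi$ is bounded, the Gagliardo--Nirenberg inequality gives $\|\nabla^{k_i}J\varphi\|_{2l/k_i}\le C\|\nabla^lJ\varphi\|_2^{k_i/l}$. By \eqref{peetre} and H\"older's inequality,
$$\|\Pi_k\|_{L^2(Y)}\le C(1+\|J\varphi\|_{H^k})\le C\Bigl(1+\sum_{j\le n+1}2^{j(k-\sigma)}c_j\Bigr)\,.$$
This yields Assertion (1). Next, $|v(y+hz')|\le\Lambda^d(1+|z'|)^dv^{*j}(y)$. So the integrand in Assertion (2) is at most
$$\{\Lambda^dv^{*j}(y)\}^{2-2/q}\Bigl(\int|v(y+hz')|^2(1+|z'|)^{2dq}d\mu_R\Bigr)^{1/q}\,.$$
Now use H\"older's inequality in $y$ and \eqref{params}.
\end{proof}

\subsection{The smoothed boundary}
Let $\rho\,w_\phi(y,\rho)$ be the distance from $(y,\phi(y)+\rho)$ to the graph of $\phi$. Then $w_\phi$ lies between two positive constants. For $z\in\R^d$, set
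$$f_\phi(z):=\frac{\phi(y+\rho z)-\phi(y)}\rho=\int_0^1z\cdot\nabla\phi(y+\tau\rho z)\,d\tau\,.$$
The squared distance is smooth near the diagonal and vanishes there to second order. Thus
$$\WW(y,\rho,z;a,b):=\rho^{-2}\operatorname{dist}^2\bigl((y,a+\rho),(y+\rho z,a+\rho b)\bigr)$$
is smooth up to $\rho=0$. For small $\rho$ it is within $O(\delta)$ of $|(z,b-1)|_{g_0}^2$ in $C^2$, on bounded sets of $(z,b)$. For a large $C_0$ depending only on $g_0$,
$$w_\phi^2=\min_{|z|\le C_0}\WW_\phi(z),\quad\text{where}\quad\WW_\phi(z):=\WW(y,\rho,z;\phi(y),f_\phi(z))\,.$$

\begin{lemma}\label{foot}
Assume \eqref{regime}. Then $\WW_\varphi$ has a unique minimum point $z_*$, and $\WW_\varphi(z)\ge w_\varphi^2+c|z-z_*|^2$ with $c>0$ depending only on $g_0$. The functions $z_*$ and $w_\varphi$ are tame, and $|\rho\nabla_yz_*|\le\frac12$. The first variation at $\varphi$ is
$$d(w^2)[v]=\WW_a\,v(y)+\WW_b\,f_v(z_*)\,,$$
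where the partial derivatives $\WW_a,\WW_b$ are evaluated at the minimum and are tame.
\end{lemma}

\begin{proof}
Since $2^n\rho\le1$, Bernstein's inequality gives $\|f_\varphi\|_{C^2}\le C\delta$. Hence $\WW_\varphi$ is uniformly convex and has an interior minimum. By \eqref{peetre}, $f_\varphi$ and all its $z$ derivatives are tame. Implicit differentiation of $\nabla_z\WW_\varphi(z_*)=0$ shows that $z_*$ is tame. Since $\|\rho\nabla_yf_\varphi\|_{C^1}\le C\delta$, it also gives $|\rho\nabla_yz_*|\le C\delta+O(\rho)\le\frac12$. The variation of $z_*$ does not contribute to $d(w^2)$ because $z_*$ is a critical point.
\end{proof}

In particular, the maps $y\mapsto y+\tau\rho z_*$ with $0\le\tau\le1$ are uniformly bi-Lipschitz. Composition with them is therefore bounded on $L^2$.

\subsection{The rough part of the boundary}
We now compare $\phi$ with $\phi_n$.

\begin{lemma}\label{rough}
Assume \eqref{regime} with $\varphi=\phi_n$, and put $\psi:=\phi-\phi_n$. In Case (1), assume $s\ge(m+1)/4$. There is a function $0\le\Xi(y)\le C$ such that
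$$|d(w^2)[\psi]|\le C\Xi,\qquad|w_\phi^2-w_\varphi^2-d(w^2)[\psi]|\le C\Xi^2,\qquad\|\Xi\|_{L^2(Y)}\le2^{-n\sigma}\epsilon_n\,.$$
Here $\epsilon_n\to0$ in Cases (1) and (2), and $\epsilon_n$ is bounded in Case (3).
\end{lemma}

\begin{proof}
For a large $C_1$ independent of $\delta$, set
\begin{align*}
\MM(y)&:=\sup_{z\ne0}|z|^{-1}\bigl(|\psi(y+z)-\psi(y)|-C_1\delta|z|^2/\rho\bigr)_+\,,\\
\Xi(y)&:=|\psi(y)|+|f_\psi(z_*)|+\MM(y+\rho z_*)\,.
\end{align*}
With $\zeta:=|z-z_*|$, we have $|f_\psi(z)-f_\psi(z_*)|\le\Xi\zeta+C_1\delta\zeta^2$. Replace $f_\psi(z)$ by $f_\psi(z_*)$ in $\WW_\phi(z)$, and then use Taylor's formula in $(a,b)$. This gives
$$|\WW_\phi(z)-\WW_\varphi(z)-d(w^2)[\psi]|\le C(\Xi^2+\Xi\zeta)+C_2\delta\zeta^2\,,$$
where $C_2$ depends only on $g_0$ and $C_1$. We may assume $C_2\delta\le c/2$. Minimizing over $z$ and using Lemma \ref{foot} proves the pointwise bounds.

We have $\Xi\le C\|\psi\|_{C^1}$, which is $o(2^{-n\sigma})$ in Case (2) and $O(2^{-n\sigma})$ in Case (3). In Case (1), we have $\|\Xi\|_2\le C(\|J\psi\|_2+\|\MM\|_2)$ and $\|J\psi\|_2\le C2^{-n\sigma}e_n$. It remains to bound $\MM$.

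Let $2^{-l-1}<|z|\le2^{-l}$ with $l\in\mathbb Z$, and write $\psi=\sum_{j>n}v_j$. The terms with $j\le l$ contribute at most $C|z|\sum_{j>n}(\nabla v_j)^{*j}(y)$ to $|\psi(y+z)-\psi(y)|$. Those with $2^j\ge4^l\rho$ contribute at most $C\delta4^{-l}/\rho\le C_1\delta|z|^2/\rho$. Consequently
$$\MM\le C\sum_{j>n}(\nabla v_j)^{*j}+C\sup_l\MM_l,\qquad
\MM_l(y):=2^l\sum_{\substack{j>\max\{n,l\}\\2^j<4^l\rho}}\ \sup_{|z|\le2^{-l}}|v_j(y+z)|\,.$$
The first sum has $L^2$ norm $O(2^{-n\sigma}e_n)$. To bound $\MM_l$, cover $\{|z|\le2^{-l}\}$ by $C2^{(j-l)d}$ balls of radius $2^{-j}$ and use \eqref{peetre}. The hypothesis $s\ge(m+1)/4$ says that $d/2-1\le2\sigma$. Hence, with the same range of $j$,
$$\|\MM_l\|_2\le C\sum_j2^{(j-l)(d/2-1)}2^{-j\sigma}c_j\le C\rho^\sigma\sum_j\Bigl(\frac{2^j}{4^l\rho}\Bigr)^\sigma c_j\,.$$
The matrix on the right has bounded row and column sums. By Schur's test, $\sum_l\|\MM_l\|_2^2\le C\rho^{2\sigma}\sum_{j>n}c_j^2=o(2^{-2n\sigma})$.
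\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}
Let $G\in C_c^\infty(Y\times\R)$. The boundary layer at height $hR$ contributes
\begin{align*}
I_R(h,\phi)&:=\int\Phi(y,h;\phi)\,dy,\quad\text{where}\\
\Phi(y,h;\phi)&:=G(y,\phi(y)+hR)\,w_\phi(y,hR)^{-\alpha}\,\KK(A_{y,h}[\phi];R)\,.
\end{align*}
We write $d\Phi$ for the first variation in the last argument. The symbol $\omega_1(R)$ stands for any function of the form $C(1+R)^C\omega(R)$.

\begin{lemma}\label{variation}
Assume \eqref{regime}. For $j>n$ and each fixed $i\ge0$,
$$\Bigl|\partial_h^i\int d\Phi(y,h;\varphi)[v_j]\,dy\Bigr|\le\omega_1(R)\,2^{j(i-\sigma)}c_j\,2^{-n\sigma}e_n\,.$$
\end{lemma}

\begin{proof}
As $\varphi$ is a Schwartz function, $A_{y,h}[\varphi]$ is a smooth $L^\infty$ valued function of $(y,h)$ for $h>0$. By \eqref{Ayh}, its derivatives of order $k$ are bounded at $z$ by $C(1+|z|)^C\Pi_k(y)$. Lemma \ref{holo} then shows that $\KK(A_{y,h}[\varphi];R)/\omega(R)$ is tame. By Lemma \ref{foot}, $d\Phi[v]$ is a sum of terms of the forms
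$$a\,v(y),\qquad\int_0^1a\cdot\nabla v(y+\tau\rho z_*)\,d\tau,\qquad a'\,d\KK(A_{y,h};R)[B_{y,h}Jv(y+hz')]\,.$$
Here $a/\omega(R)$ and $a'$ are tame and supported in $Y$, and $B_{y,h}$ obeys the same derivative bounds as $A_{y,h}$.

In each argument of $v$, replace the leading $y$ by an independent variable $\bar y$. Call the result $\Psi_v(y,\bar y,h)$. Then $\partial_{\bar y}\Psi_v=\Psi_{\partial v}$. Fix $L$ with $2L\ge\max\{s,d\}$ and write $v_j=\Delta^L\tilde v$, where $\Delta$ is the Laplacian of $\R^d$. The function $\tilde v$ has the same spectrum as $v_j$, and
$$\|\nabla^kJ\tilde v\|_2\le C2^{j(k-2L-\sigma)}c_j\,.$$
Since $\partial_y+\partial_{\bar y}$ is tangent to the diagonal, integration by parts gives
$$\int\Psi_{v_j}(y,y,h)\,dy=\int(\Delta_y^L\Psi_{\tilde v})(y,\bar y,h)\big|_{\bar y=y}\,dy\,.$$

We apply $\partial_h^i$ and expand. In the first two kinds of term, each derivative which reaches $\tilde v$ either uses up one $\partial_h$ or brings a factor $\rho\le2^{-n}$. The resulting terms are bounded by
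$$\omega_1(R)\,2^{-ni_1}\,|\nabla^{i_0+i_1}J\tilde v|(y+\tau\rho z_*)\,\Pi_{2L+i-i_0}(y),$$
where $i_0\le i$ and $i_0+i_1\le2L+i$. In the third kind of term, only $h$ derivatives reach $\tilde v$. Lemma \ref{holo} bounds these terms by
$$\omega_1(R)\,2^{(j-n)d}\,(\nabla^{i_0}J\tilde v)^{*j}(y)\,\Pi_{2L+i-i_0}(y),\qquad i_0\le i\,.$$
Integrate over $Y$, using the Cauchy--Schwarz inequality and Lemma \ref{LP} (1). We obtain the stated bound multiplied by $2^{-(j-n)(2L+i-i_0-i_1)}$ and by $2^{-(j-n)(2L+i-i_0-d)}$, respectively. Neither factor exceeds $1$.
\end{proof}

\begin{lemma}\label{layer}
There are coefficients $b_\ell(R)$ with $|b_\ell(R)|\le\omega_1(R)$ such that
$$\Bigl|I_R(h,\phi)-\sum_{0\le\ell\le2\sigma}b_\ell(R)h^\ell\Bigr|\le\omega_1(R)\,h^{2\sigma}\epsilon\bigl(h(1+R)\bigr)$$
for $h(1+R)\le2^{-n_0}$. The function $\epsilon$ is bounded, and it tends to $0$ at $0$ in Cases (1) and (2). The same holds if $\KK$ and $\omega$ are replaced by $1$.
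\end{lemma}

\begin{proof}
Define $\nu$ by $2^{-\nu-1}<h(1+R)\le2^{-\nu}$ and put $\psi:=\phi-\phi_\nu$. We first remove $\psi$. Let $\Xi_1(y):=|\psi(y)|+\|J\psi(y+hz')\|_{L^{2q}(\mu_R)}$. By Lemma \ref{LP} (2),
$$\|\Xi_1\|_2\le C\sum_{j>\nu}2^{(j-\nu)\sigma/2}2^{-j\sigma}c_j\le C2^{-\nu\sigma}e_\nu\,.$$
Along the segment from $\phi_\nu$ to $\phi$, the first and second derivatives of $G$ and of $\KK/\omega(R)$ are $O(\Xi_1)$ and $O(\Xi_1^2)$, by Lemma \ref{holo}. Lemma \ref{rough} deals with the factor $w^{-\alpha}$; if $\alpha=0$, that factor is absent and we take $\Xi=0$ and $\epsilon_\nu=0$. Thus
$$|\Phi(\phi)-\Phi(\phi_\nu)-d\Phi(\phi_\nu)[\psi]|\le C\omega(R)(\Xi^2+\Xi_1^2)\,.$$
We bound the linear term by summing Lemma \ref{variation} over $j>\nu$ with $i=0$. This gives
\begin{equation}\label{tail}
|I_R(h,\phi)-I_R(h,\phi_\nu)|\le\omega_1(R)2^{-2\nu\sigma}(e_\nu^2+\epsilon_\nu^2)\,.
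\end{equation}

Now set $D_n(h):=I_R(h,\phi_{n+1})-I_R(h,\phi_n)$ for $n\ge n_0$. Integrating Lemma \ref{variation} in $\vartheta$, with $j=n+1$, yields
\begin{equation}\label{Dn}
|\partial_h^iD_n(h)|\le\omega_1(R)2^{n(i-2\sigma)}e_n^2\quad\text{for}\quad0<h(1+R)\le2^{-n}\,.
\end{equation}
Put $D_{n_0-1}(h):=I_R(h,\phi_{n_0})$. By tameness, it satisfies the same bounds for $h(1+R)\le2^{-n_0}$. Each $D_n$ therefore extends smoothly to $h=0$. For $\ell\le2\sigma$, define
\begin{equation}\label{bl}
b_\ell(R):=\frac1{\ell!}\sum_{n\ge n_0-1}\partial_h^\ell D_n(0)\,.
\end{equation}
The series converges by \eqref{Dn}, since $\ell=2\sigma$ can occur only when $(e_n)\in\ell^2$.

We have $I_R(h,\phi_\nu)=\sum_{n<\nu}D_n(h)$. Expand each term by Taylor's formula with remainder of order $i=\lfloor2\sigma\rfloor+1$. The difference from $\sum b_\ell(R)h^\ell$ is at most
$$\omega_1(R)2^{-2\nu\sigma}\Bigl\{\sum_{n<\nu}2^{-(\nu-n)(i-2\sigma)}e_n^2+\sum_{\ell\le2\sigma}\sum_{n\ge\nu}2^{-(n-\nu)(2\sigma-\ell)}e_n^2\Bigr\}\,.$$
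The expression in braces is bounded, and tends to $0$ as $\nu\to\infty$ if $(e_n)\in\ell^2$. Together with \eqref{tail}, this proves the Lemma. The argument is unchanged if $\KK$ is omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use a partition of unity and Lemma \ref{local}. A weight supported in the interior contributes only to the $\mathfrak a_n$. So we may work in a model with $F=Gr^{-\alpha}$, where the support of $G$ is so small that $r$ is unchanged on it. Let $p^0$ be the heat kernel of the model operator on $\R^m$. Then
\begin{equation}\label{split}
Z(t)=h^{1-m-\alpha}\int_0^\infty R^{-\alpha}I_R(h,\phi)\,dR+\int_{x_m>\phi(y)+h}F\Tr\{p^0(x,x;t)\}\,dx\,.
\end{equation}
By \eqref{params}, $R^{-\re\alpha}\omega_1(R)$ is integrable. The range $R>h^{-1/2}$ contributes $O(h^\infty)$. On the remaining range we apply Lemma \ref{layer}. In Cases (1) and (2), the first term of \eqref{split} is therefore
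$$\sum_{\ell\le2\sigma}h^{\ell+1-m-\alpha}\int_0^\infty R^{-\alpha}b_\ell(R)\,dR+o(E_s)\,.$$

In the second term we insert the uniform expansion $\Tr\{p^0\}\sim\sum h^{2n-m}a_n$. We obtain
$$\sum_nh^{2n-m}\int_h^\infty\rho^{-\alpha}I^{(n)}(\rho)\,d\rho\,,$$
where $I^{(n)}(\rho)$ is $I_1(\rho,\phi)$ with $\KK$ replaced by $1$ and $G$ replaced by $Ga_n\sqrt{\det g}$. By Lemma \ref{layer}, $I^{(n)}(\rho)$ is a polynomial of degree at most $2\sigma$ plus a remainder $o(\rho^{2\sigma})$. The integral over $\rho>2^{-n_0}$ is constant. On $[h,2^{-n_0}]$, the monomial $\rho^\ell$ gives a constant and a multiple of $h^{\ell+1-\alpha}$, or of $\ln h$ if $\alpha=\ell+1$. The remainder gives
$$\begin{array}{ll}
\text{const}+o(h^{2\sigma+1-\re\alpha})&\text{if }\re\alpha<2\sigma+1,\\
o(h^{2\sigma+1-\re\alpha})&\text{if }\re\alpha>2\sigma+1,\\
o(|\ln h|)&\text{if }\re\alpha=2\sigma+1.
\end{array}$$
Collecting terms proves Assertions (1) and (2), as well as their form for $\re\alpha=2s-1$. Replacing $o$ by $O$ proves Assertion (3).

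Finally, replace $\phi$ by $\phi_k$. Then \eqref{bl} is replaced by a partial sum, the $O$ bounds above are uniform in $k$, and $I^{(n)}(\rho)$ converges pointwise as $k\to\infty$. By dominated convergence, the coefficients converge to those for $\phi$. For the smooth function $\phi_k$ they agree with those of Theorem \ref{smooth}, by Lemma \ref{local} and the uniqueness of asymptotic expansions. This proves Assertion (4).
\end{proof}

\section{Computations in $\R^m$}\label{examples}
We now prove Theorem \ref{sharp}. For the Euclidean Laplacian, $A_{y,h}[\phi]$ is a polynomial in $\nabla\phi(y+hz')$ and $K^0=(4\pi)^{-m/2}$. Hence Lemma \ref{holo} applies for all $h>0$ whenever $\|\nabla\phi\|_\infty\le\delta$.

\subsection{A corrugated half space}
Let $K_2(R,\xi)$ be the coefficient of $\epsilon^2$ in the mean over $y$ of $K^+(A_{y,1}[\epsilon\cos\xi y_1];R)$. Set $Q(\xi):=\int_0^\infty R^{-\alpha}K_2(R,\xi)\,dR$.

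\begin{lemma}\label{Q}
Let $\beta:=1-\alpha/2$ and $v:=u(1-u)$. Then
$$Q(\xi)=-\frac{\Gamma(\beta)}{4(4\pi)^{(m+1)/2}}\int_0^1\bigl\{u^\beta+(1-u)^\beta-\alpha(4v)^\beta\bigr\}\frac{1-e^{-\xi^2v}}{v^{3/2}}\,du\,,$$
where the singularity at $\beta=0$ is removable. The function $Q$ is entire and is not a polynomial.
\end{lemma}

\begin{proof}
By separation of variables we may take $m=2$. We use Rayleigh's perturbation method. For $\lambda>0$, put $k:=(\zeta^2+\lambda)^{1/2}$ and $k_\pm:=((\zeta\pm\xi)^2+\lambda)^{1/2}$. If $x_2'>|\epsilon|$, then the Dirichlet resolvent kernel minus the free one is
$$\int_\R U_\zeta(y,x_2)\,e^{-i\zeta y'-kx_2'}\frac{d\zeta}{4\pi k}\,.$$
Here $U_\zeta$ is the bounded solution of $(\lambda+\DD)U=0$ with boundary values $-e^{i\zeta y+kx_2}$. Matching boundary values gives
$$U_\zeta=-\Bigl\{1+\frac{\epsilon^2}2k(k_++k_-)\Bigr\}e^{i\zeta y-kx_2}-\epsilon k\sum_\pm e^{i(\zeta\pm\xi)y-k_\pm x_2}+\dots\,.$$
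We have omitted terms of order $\epsilon^2$ with frequencies $\zeta\pm2\xi$, which do not affect the mean. We have also omitted an error which is $O(|\epsilon|^3(1+k)^3e^{C|\epsilon|k})$ by the maximum principle.

Set $y'=y$ and $x_2'=x_2=R+\epsilon\cos\xi y$, and average over $y$. The coefficient of $\epsilon^2$ is
\begin{multline*}
\frac1{4\pi}\int(k+k_+)\{e^{-(k+k_+)R}-e^{-2kR}\}\,d\zeta\\
=-\frac1{4\pi}\int\bigl\{(k_+-k)e^{-2kR}+2ke^{-kR}(e^{-kR}-e^{-k_+R})\bigr\}\,d\zeta\,,
\end{multline*}
where we used that $\zeta\mapsto-\zeta-\xi$ interchanges $k$ and $k_+$. By the holomorphy and decay in Lemma \ref{holo}, the Laplace transform in $t$ commutes with taking this coefficient. We invert it by means of the identities
\begin{gather*}
e^{-kR}=\int_0^\infty\frac{Re^{-R^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}e^{-k^2\tau}d\tau,\qquad
k_+-k=\int_0^\infty\frac{e^{-k^2\tau}-e^{-k_+^2\tau}}{2\sqrt\pi\,\tau^{3/2}}d\tau,\\
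ke^{-kR}=-\partial_Re^{-kR},\qquad\int e^{-u\zeta^2-(1-u)(\zeta+\xi)^2}d\zeta=\sqrt\pi\,e^{-\xi^2v}\,.
\end{gather*}
At $t=1$ the result is
$$K_2=-\frac R{(4\pi)^{3/2}}\int_0^1\Bigl\{e^{-R^2/u}+\Bigl(\frac{R^2}{2u}-1\Bigr)e^{-R^2/4v}\Bigr\}\frac{1-e^{-\xi^2v}}{v^{3/2}}\,du\,.$$
Symmetrize under $u\mapsto1-u$ and integrate in $R$. This gives the formula for $\re\alpha<2$. It extends to $\re\alpha<3$, that is, to $\re\beta>-1/2$, by analytic continuation.

The formula shows that $Q$ is entire and even, that $Q(0)=0$, and that $Q(\xi)=o(\xi^2)$ as $\xi\to+\infty$. If $Q$ were a polynomial, it would thus vanish. The Weierstrass approximation theorem would then force the symmetric function $\Gamma(\beta)\{u^\beta+(1-u)^\beta-\alpha(4v)^\beta\}$ to vanish. For $\beta\ne0$, the expression in braces is $1+(1-\alpha4^\beta)u^\beta+o(1)$ as $u\downarrow0$, which does not tend to $0$. For $\beta=0$, the function is $2+\ln v-2\ln(4v)$. In neither case does it vanish identically.
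\end{proof}

As a check, for $m=2$ the coefficient of $\xi^4$ in $Q$ is $\Gamma(\beta+\frac32)/\{128\pi(\beta+2)\}$. This agrees with the terms quadratic in the second fundamental form in \cite[Theorem 1.7 (3)]{BGKS}.

\subsection{Removing the expansion}
Let $\mathcal Z$ be the set of those numbers $\ell$ and $2n+\alpha-1$, with integers $\ell,n\ge0$, whose real part is at most $2\sigma$. Define
$$T_zf(h):=f(h)-2^{-z}f(2h),\qquad\PP f(h):=T_{\alpha-1}\prod_{z\in\mathcal Z}T_z^2f(h)=\sum_i\gamma_if(2^ih)\,.$$
Then $\PP$ annihilates $h^{m-1+\alpha}\Sigma_s(h^2)$, whatever the coefficients. Write $\PP h^z=p(z)h^z$. We may assume that $2^{d/2-\alpha}\ne1$ unless $\alpha=d/2$; otherwise we use dilations by $3$ instead.

Let $M_0$ be a smooth bounded domain which agrees with $\{x_m>0\}$ in $\{|x|<4\}$. For $\phi$ supported in the unit ball with $\|\phi\|_{C^1}\le\delta$, let $M_\phi$ be obtained by replacing this flat piece of boundary by the graph of $\phi$. Let $Z_\phi$ be its weighted trace. Set
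\begin{align*}
\LL_\phi(y,R;h)&:=\sum_i\gamma_i2^{i(\alpha-1)}K^+(A_{y,2^ih}[\phi];2^{-i}R),\\
\BB(h,\phi)&:=\int_{\R^d}\int_0^\infty R^{-\alpha}\bigl\{w_\phi(y,hR)^{-\alpha}\LL_\phi(y,R;h)-\LL_0(R)\bigr\}\,dR\,dy\,.
\end{align*}
Since $p(\alpha-1)=0$, the free kernel cancels in $\LL_\phi$. Thus $\LL_\phi$ and its variations obey bounds as in Lemma \ref{holo}. For the same reason, $\PP$ removes the contribution of any compact subset of $M_\phi$ up to $O(h^\infty)$. By Lemma \ref{local},
\begin{equation}\label{PB}
\PP\bigl\{h^{m-1+\alpha}(Z_\phi-Z_0)(h^2)\bigr\}=\BB(h,\phi)+O(h^\infty)\,.
\end{equation}
We record five properties.
\begin{enumerate}
\item[(a)] For fixed $h$, $\BB(h,\phi)$ is continuous in $\phi\in C^1$, by dominated convergence.
\item[(b)] If $\phi$ is smooth, then $\BB(h,\phi)=o(h^{2\sigma})$, by Theorem \ref{smooth} and \eqref{PB}.
\item[(c)] If the supports of $\psi_1,\dots,\psi_K$ are at mutual distance at least $l$, where $h\le l\le1$, then
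$$\Bigl|\BB\Bigl(h,\sum\psi_i\Bigr)-\sum\BB(h,\psi_i)\Bigr|\le CKe^{-cl/h}\,.$$
Indeed, a change of $\phi$ at distance $l$ from $y$ leaves $w_\phi(y,hR)$ unchanged for $hR\le cl$. By Lemma \ref{holo}, it changes the integral over $R$ by $O(e^{-cl/h})$.
\item[(d)] The term of $\LL_\phi$ which is linear in $\phi$ has integral zero in $y$. By Lemma \ref{holo}, it is the convolution of $\nabla\phi$ with an integrable function.
\item[(e)] Since $K^+(0;R)=(4\pi)^{-m/2}(1-e^{-R^2})$, we have for $z\ge0$
$$\int_0^\infty R^{z-\alpha}\LL_0(R)\,dR=-\tfrac12(4\pi)^{-m/2}\,\Gamma\Bigl(\frac{z+1-\alpha}2\Bigr)p(z)\,,$$
with a removable singularity at $z=\alpha-1$. This vanishes at $z=0$. It does not vanish at $z=d/2-1$ if $d/2-1>2\sigma$.
\end{enumerate}

\begin{lemma}\label{blocks}
Let $\Omega$ be a ball inside the unit ball of $\R^d$ and let $0<\epsilon\le\delta$. Let $X=C^s\cap H^s$ in the setting of Theorem \ref{sharp} (1), and $X=C^1\cap H^s$ in the setting of Theorem \ref{sharp} (2). There is $c>0$ such that, for some arbitrarily small $h$, there exists $\psi\in C_c^\infty(\Omega)$ with
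$$\|\psi\|_X\le\epsilon\quad\text{and}\quad|\BB(h,\psi)|\ge ch^{2\sigma}\,.$$
In the second setting, $c$ may be taken arbitrarily large.
\end{lemma}

\begin{proof}
For the first setting we use oscillations. Put $Q_1(\xi):=\xi^{-2}Q(\xi)$. The operator $\PP$ multiplies its $j$th Taylor coefficient by $p(j)$, which is nonzero for large $j$. By Lemma \ref{Q}, we can fix $\xi>0$ with $\PP Q_1(\xi)\ne0$. Take a real $0\ne\chi\in C_c^\infty(\Omega)$ and set
$$\psi:=h^s\xi^{-1}\chi(y)\cos(\xi y_1/h)\,.$$
After multiplying $\chi$ by a small constant, $\|\psi\|_X\le\epsilon$ for all $h\le1$. We have
$$\nabla\psi(y+hz')=-h^\sigma\chi(y)\sin(\xi y_1/h+\xi z_1)\,(1,0,\dots,0)+O\bigl(h^{\sigma+1}(1+|z'|)\bigr)\,.$$
The minimum in $w_\psi^2=\min\{|z|^2+(1-f_\psi(z))^2\}$ is attained at a point $z=O(h^\sigma)$, and there $f_\psi(z)=z\cdot\nabla\psi(y)+O(Rh^{3\sigma})$. Hence
$$w_\psi(y,hR)^{-\alpha}=1+\tfrac\alpha2|\nabla\psi(y)|^2+O\bigl((1+R)h^{3\sigma}\bigr)\,.$$
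Expand $\LL_\psi$ to second order, using Lemma \ref{holo}. The linear term drops out by (d), and the term $|\nabla\psi|^2\LL_0$ drops out by (e). Averaging the quadratic term over the rapid phase gives
$$\BB(h,\psi)=h^{2\sigma}\bigl\{\|\chi\|_2^2\,\PP Q_1(\xi)+o(1)\bigr\}\,.$$

For the second setting we use small, well separated bumps. Here $d/2-1>2\sigma$. Fix $0\le f\in C_c^\infty(\R^d)$, small in $C^1$ and in $H^{\lceil s\rceil}$, with maximum $H>0$. The formula defining $\BB(\Lambda,f)$ makes sense for all $\Lambda>0$. We claim that
\begin{equation}\label{bump}
\BB(\Lambda,f)=\{c_0+o(1)\}\Lambda^{d/2-1}\quad\text{as}\quad\Lambda\to\infty,\quad\text{with}\quad c_0\ne0\,.
\end{equation}
Consider the formula
$$\rho^2w_f(y,\rho)^2=\min_{y'}\{|y-y'|^2+(\rho+f(y)-f(y'))^2\}\,.$$
It shows that $0\le1-w_f\le H/\rho$ and that $w_f=1$ for $|y|\ge C+\sqrt{2H\rho}$. It also shows that, for $y\ne0$,
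$$\rho\{1-w_f(\sqrt\rho\,y,\rho)\}\to(H-|y|^2/2)_+\quad\text{as}\quad\rho\to\infty\,.$$
Thus, with $c_1:=\int(H-|y|^2/2)_+dy$,
$$\int|w_f^{-\alpha}-1|\,dy\le C(1+\rho)^{d/2-1},\qquad\int(w_f^{-\alpha}-1)\,dy=\{\alpha c_1+o(1)\}\rho^{d/2-1}\,.$$
Write the expression in braces in $\BB$ as $(w_f^{-\alpha}-1)\LL_f+(\LL_f-\LL_0)$. The second term contributes $O(\Lambda^\sigma)$, by (d), Lemma \ref{holo}, and Lemma \ref{LP} (2). The support of $z'\mapsto\nabla f(y+\Lambda z')$ has diameter $O(1/\Lambda)$, so Lemma \ref{holo} gives $\LL_f(y,R;\Lambda)\to\LL_0(R)$ uniformly in $y$. Dominated convergence now yields \eqref{bump} with
$$c_0=\alpha c_1\int_0^\infty R^{d/2-1-\alpha}\LL_0(R)\,dR\,,$$
which is nonzero by (e).

For small $\tau$, choose $K:=\lfloor\tau^{2\sigma-d}\rfloor$ points $y_i$ in a fixed compact part of $\Omega$, at mutual distance at least $c'\tau^{1-2\sigma/d}$. Set $\psi:=\sum_i\tau f((y-y_i)/\tau)$. The supports are disjoint, so $\|\psi\|_{C^1}\le\|f\|_{C^1}$ and $\|\psi\|_{H^k}\le C\tau^{s-k}\|f\|_{H^k}$ for integers $k\ge0$. By interpolation, $\|\psi\|_X\le\epsilon$ if $f$ was chosen small enough. Fix $\Lambda$, put $h:=\Lambda\tau$, and let $\tau\to0$. By (c) and scaling,
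$$\BB(h,\psi)=K\tau^d\BB(\Lambda,f)+O(\tau^\infty)=h^{2\sigma}\{\Lambda^{-2\sigma}\BB(\Lambda,f)+o(1)\}\,.$$
By \eqref{bump}, $\Lambda^{-2\sigma}|\BB(\Lambda,f)|$ can be made arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In Assertion (2), take $\eta=1$. By Theorem \ref{smooth}, we have $\PP\{h^{m-1+\alpha}Z_0(h^2)\}=O(h^{2\sigma+\epsilon_0})$ for some $\epsilon_0>0$. Set
$$\tilde\eta(h):=h^{\epsilon_0}+\max_{\gamma_i\ne0}\eta(4^ih^2)\,.$$
If $Z_\phi-\Sigma_s=O(\eta E_s)$ for some sum \eqref{sigma}, then \eqref{PB} gives $\BB(h,\phi)=O(\tilde\eta(h)h^{2\sigma})$. We construct $\phi$ for which this fails.

Take balls $\Omega_k$ with disjoint closures in the unit ball. Suppose that $\psi_j\in C_c^\infty(\Omega_j)$ have been chosen for $j<k$. By (b) and (c),
$$\BB(h,\psi_1+\dots+\psi_k)=\BB(h,\psi_k)+o(h^{2\sigma})\,,$$
uniformly for $\psi_k\in C_c^\infty(\Omega_k)$ with $\|\psi_k\|_{C^1}\le\delta$. Lemma \ref{blocks} therefore provides $h_k<1/k$ and $\psi_k$, with $\|\psi_k\|_X$ as small as we wish, such that
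$$|\BB(h_k,\psi_1+\dots+\psi_k)|>2k\,\tilde\eta(h_k)h_k^{2\sigma}\,.$$
By (a), we can let the norms decrease so rapidly that $\phi:=\sum\psi_k$ converges in $X$ and $|\BB(h_k,\phi)|>k\,\tilde\eta(h_k)h_k^{2\sigma}$ for all $k$. Then $M_\phi$ is the required domain.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} P. Auscher and Ph. Tchamitchian, \emph{Square root problem for divergence operators and related topics}, Ast\'erisque 249 (1998).
\bibitem{B87} M. van den Berg, \emph{On the asymptotics of the heat equation and bounds on traces associated with the Dirichlet Laplacian}, J. Funct. Anal. 71 (1987), 279--293.
\bibitem{BGK} M. van den Berg, P. Gilkey, and K. Kirsten, \emph{Heat trace asymptotics with singular weight functions II}, arXiv:1006.5644.
\bibitem{BGKS} M. van den Berg, P. Gilkey, K. Kirsten, and R. Seeley, \emph{Heat trace asymptotics with singular weight functions}, arXiv:0806.1706.
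\bibitem{BC} J. Brossard and R. Carmona, \emph{Can one hear the dimension of a fractal?}, Comm. Math. Phys. 104 (1986), 103--122.
\bibitem{Br} R. M. Brown, \emph{The trace of the heat kernel in Lipschitz domains}, Trans. Amer. Math. Soc. 339 (1993), 889--900.
\bibitem{FG} R. L. Frank and L. Geisinger, \emph{Two-term spectral asymptotics for the Dirichlet Laplacian on a bounded domain}, arXiv:1105.5182.
\bibitem{FL} R. L. Frank and S. Larson, \emph{On the error in the two-term Weyl formula for the Dirichlet Laplacian}, arXiv:2001.01876.
\bibitem{Ke} L. Kersten, \emph{Weighted heat traces of the Dirichlet Laplacian on Lipschitz domains}, arXiv:2609.16746.
\bibitem{KW} D. S. Kurtz and R. L. Wheeden, \emph{Results on weighted norm inequalities for multipliers}, Trans. Amer. Math. Soc. 255 (1979), 343--362.
\bibitem{Me} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.
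\bibitem{OPS} B. Osgood, R. Phillips, and P. Sarnak, \emph{Compact isospectral sets of surfaces}, J. Funct. Anal. 80 (1988), 212--234.
\bibitem{SZ} H. F. Smith and M. Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, arXiv:1411.5420.
\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.
\end{thebibliography}
\end{document}
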